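\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb}
\usepackage{a4}
\usepackage{hyperref}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\eend}{end}

\newcommand\R{\mathbb R}
\newcommand\ii{\mathbf i}
\newcommand\SO{\mathcal S_\Omega}

\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}
  \newtheorem{lemma}{Lemma}
\theoremstyle{definition}
  \newtheorem{definition}{Definition}
\theoremstyle{remark}
  \newtheorem{remark}{Remark}

\begin{document}

\title[Heat asymptotics on filtered manifolds]{An elementary proof of the heat asymptotics on filtered manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dave and Haller proved that the heat kernel of a non-negative Rockland differential operator on a closed filtered manifold has a short-time expansion of the same shape as in the elliptic case.
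We give a short and self-contained proof of their theorem.
It uses no pseudodifferential calculus and no hypoellipticity theorem, not even the one of Helffer and Nourrigat.
The heat kernels of the osculating groups are constructed by induction on the dimension, with the help of one estimate for long convolution products.
On the manifold, the semigroup law then reduces everything to an approximation in $L^2$.
\end{abstract}

\keywords{Filtered manifold; Rockland operator; heat kernel expansion; graded nilpotent Lie group; Duhamel's formula}

\subjclass[2020]{58J35 (22E25, 35H10, 58A30)}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A filtered manifold is approximated at each point by a graded nilpotent Lie group, and the role of ellipticity is taken over by the Rockland condition \cite{R78}.
Short-time heat kernel expansions in this setting were first obtained for special classes of operators: on CR manifolds by Beals, Greiner and Stanton \cite{BGS84}, for sums of squares by Ben Arous \cite{BA89}, and on Heisenberg manifolds by Ponge \cite{P08}.
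Dave and Haller \cite[Theorem~1]{DH20} established the expansion for all non-negative Rockland differential operators on vector bundles over closed filtered manifolds.

Their proof inverts the heat operator on $M\times\R$ in the groupoid calculus of van Erp and Yuncken \cite{EY19}, refined by a parity condition.
The parametrix comes from the general Rockland theorem in \cite{DH22}, which in turn builds on the calculus of Christ, Geller, G{\l}owacki and Polin \cite{CGGP92}.
The purpose of this paper is to prove the same theorem without any of these tools.
Apart from the spectral theorem and the Campbell--Hausdorff formula, we only quote two textbook facts about representations of Banach $*$-algebras.
They are stated before Lemma~\ref{L:gap}.

The proof has two parts, one on the groups and one on the manifold.

\subsection{Heat kernels on graded groups}

We first show that the heat kernel of a non-negative, matrix valued Rockland operator $L$ on a graded group is a Schwartz function, and that it varies smoothly when the operator and the group law do.
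For a scalar operator on a fixed group the Schwartz property is classical, see \cite[Chapter~4]{FS82} or \cite[Theorem~4.2.7]{FR16}, where it is deduced from the theorem of Helffer and Nourrigat \cite{HN79}.
We will not use these results.

Instead, we divide by a central line and lift the heat kernel of the quotient.
The lift solves the heat equation up to an error which is divisible by the central derivative $Z$.
Where $Z$ is bounded, a Volterra series removes the error.
By homogeneity, large values of $Z$ correspond to large times, and there the Rockland condition gives exponential decay.
A parameter causes no extra work in this argument, even if the group law depends on it.

Induction over the center goes back to \cite{HN79}, and G{\l}owacki \cite{G86} used it for convolution semigroups.
The passage from $L^2$ decay to $L^1$ decay in Lemma~\ref{L:decay} is an argument of Hulanicki \cite{H72}.
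Pure states, which we use in Lemma~\ref{L:gap}, also appear in Mohsen's recent proof \cite{M26} of the Helffer--Nourrigat theorem.
That proof works with a calculus of singular integrals and the structure of type~I algebras, neither of which is needed here.

\subsection{Heat kernel asymptotics}

On the manifold we solve transport equations in the manner of Minakshisundaram and Pleijel \cite{MP49}, using the nilpotent approximation of M\'etivier \cite{M76} and Rothschild and Stein \cite{RS76}.
Rescaling and Duhamel's formula are also the basis of the work of Colin de Verdi\`ere, Hillairet and Tr\'elat \cite{CHT21} on H\"ormander operators, where the remainder is controlled by uniform subelliptic estimates.
We control it only in $L^2$, which requires nothing but $\|e^{-tA}\|\leq1$.
This is enough, because
$$
k_{2t}(x,y)=\bigl\langle k_t(-,x),k_t(-,y)\bigr\rangle_{L^2}.
$$
In \cite{DH20} this identity is applied on the osculating group to see that the leading coefficient is positive.
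Applied on the manifold, it also yields the smoothness of the kernel and the entire expansion.
As in \cite{DH20}, the odd coefficients vanish because of the dilation by $-1$.

\subsection{Structure of the paper}

Section~\ref{S:results} contains the statements of Theorem~\ref{T:heat} on manifolds and Theorem~\ref{T:group} on groups.
In Section~\ref{S:conv} we prove the convolution estimate.
Theorem~\ref{T:group} is proved in Section~\ref{S:group}, and Theorem~\ref{T:heat} in Section~\ref{S:heat}.
The further results of \cite{DH20}, which place the complex powers in the calculus of \cite{EY19}, are not discussed here.

\section{Statement of the main results}\label{S:results}

Let $M$ be a \emph{filtered manifold} of dimension $d$.
Thus we are given smooth subbundles $TM=T^{-m}M\supseteq\cdots\supseteq T^{-1}M\supseteq T^0M=0$ such that the bracket of sections of $T^pM$ and $T^qM$ is a section of $T^{p+q}M$.
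Locally, there are a frame $X_1,\dots,X_d$ and integer weights $1\leq w_1\leq\cdots\leq w_d\leq m$ such that $T^{-p}M$ is spanned by the $X_i$ with $w_i\leq p$.
Then
$$
[X_i,X_j]=\sum_{w_k\leq w_i+w_j}c_{ij}^kX_k.
$$
The numbers $c_{ij}^k(x)$ with $w_k=w_i+w_j$ are the structure constants of a graded nilpotent Lie algebra.
The corresponding simply connected group $\mathcal T_xM$ is the \emph{osculating group} at $x$, and we denote its left invariant frame by $Y_1,\dots,Y_d$.
The \emph{homogeneous dimension} is $n:=w_1+\cdots+w_d$.
For a multi-index $\alpha$ we write $[\alpha]:=\sum_iw_i\alpha_i$.

Let $E$ be a complex vector bundle over $M$.
A differential operator $A$ on $E$ has \emph{Heisenberg order} at most $r$ if, locally, $A=\sum_{[\alpha]\leq r}a_\alpha X^\alpha$ with smooth matrix valued coefficients.
Its \emph{Heisenberg principal symbol} at $x$ is the left invariant operator
$$
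\sigma^r_x(A)=\sum_{[\alpha]=r}a_\alpha(x)Y^\alpha
$$
on $\mathcal T_xM$.
Such an operator satisfies the \emph{Rockland condition} if it acts injectively on $\mathcal H_\infty\otimes E_x$, for the smooth vectors $\mathcal H_\infty$ of every non-trivial irreducible unitary representation of the group.
If this holds at all points, $A$ is called a \emph{Rockland operator}.

We fix a volume density $dx$ on $M$ and a Hermitian metric on $E$, and form $L^2(E)$.
The bundle of densities is denoted by $|\Lambda_M|$.
Heat semigroups of non-negative operators are always defined by means of the Friedrichs extension.

\begin{theorem}[Heat kernel asymptotics, {\cite[Theorem~1]{DH20}}]\label{T:heat}
Let $M$ be closed, and let $A$ be a formally selfadjoint, non-negative Rockland differential operator on $E$ of even Heisenberg order $r>0$.
Then $A$ is essentially selfadjoint on $\Gamma^\infty(E)$, and the Schwartz kernel $k_t(x,y)$ of $e^{-tA}$ is smooth on $(0,\infty)\times M\times M$.
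There are sections $q_j\in\Gamma^\infty\bigl(\eend(E)\otimes|\Lambda_M|\bigr)$ such that, for every integer $N$,
\begin{equation}\label{E:exp}
k_t(x,x)=\sum_{j=0}^{N-1}t^{(j-n)/r}q_j(x)+O\bigl(t^{(N-n)/r}\bigr)
\end{equation}
as $t\searrow0$, uniformly in $x$.
The $q_j$ with odd $j$ vanish, and $q_0(x)$ is positive definite at every $x\in M$.
\end{theorem}

The second result concerns the model operators.
Fix integers $r\geq1$ and $1\leq w_1\leq\cdots\leq w_d$, with $n=\sum_iw_i$, and put $\delta_\lambda z:=(\lambda^{w_1}z_1,\dots,\lambda^{w_d}z_d)$ for $\lambda\in\R$ and $z\in\R^d$.
Let $V$ be a finite dimensional Hermitian vector space, and let $\Omega$ be an open subset of a Euclidean space.

\begin{definition}\label{D:family}
Suppose $\R^d$ carries Lie brackets which depend smoothly on $x\in\Omega$ and are preserved by all $\delta_\lambda$.
Let $G_x$ denote $\R^d$ with the corresponding Campbell--Hausdorff product, and let $Y_i$ be the left invariant vector field on $G_x$ which equals $\partial_i$ at the origin.
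A \emph{non-negative Rockland family} is a family of operators
$$
L=\sum_{[\alpha]=r}a_\alpha(x)Y^\alpha,\qquad a_\alpha\in C^\infty(\Omega,\eend(V)),
$$
such that, for each $x$, the Rockland condition holds on $G_x$ and $\langle u,Lu\rangle_{L^2}\geq0$ for all Schwartz functions $u\colon\R^d\to V$.
\end{definition}

In $G_x$ we have $z^{-1}=-z$, and the Lebesgue measure is bi-invariant.
We let $\SO$ denote the Fr\'echet space of smooth functions $f\colon\Omega\times\R^d\to\eend(V)$ for which the seminorms
$$
\|f\|_{K,\ell}:=\max_{|\alpha|\leq\ell}\ \sup_{x\in K,\,z\in\R^d}(1+|z|)^\ell\,\bigl|\partial_{x,z}^\alpha f(x,z)\bigr|
$$
are finite for all $\ell$ and all compact $K\subseteq\Omega$.
Here $|z|$ is the Euclidean norm.
The parameter $x$ will mostly be omitted.
Dilation and convolution are defined by
$$
f_t(z):=t^{-n/r}f(\delta_{t^{-1/r}}z),\qquad(f*u)(z):=\int f(y)u(zy^{-1})\,dy,
$$
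where $t>0$ and the product is taken in $G_x$.
The order of the factors is chosen so that $u\mapsto f*u$ is left invariant and composition corresponds to convolution.
We call $f$ the \emph{kernel} of this operator.

\begin{theorem}[Heat kernels on graded groups]\label{T:group}
For every non-negative Rockland family $L$ there exists $\kappa\in\SO$ such that $e^{-tL}u=\kappa_t*u$ for all $x\in\Omega$, $t>0$ and $u\in L^2(\R^d,V)$.
\end{theorem}

\section{Convolution on families of graded groups}\label{S:conv}

We will use the following elementary rules without further comment:
\begin{gather*}
(f*g)_t=f_t*g_t,\qquad L(f*g)=(Lf)*g,\qquad\|f*u\|_{L^2}\leq\|f\|_{L^1}\|u\|_{L^2},\\
z^\beta\partial_z^\alpha f_t=t^{([\beta]-[\alpha])/r}(z^\beta\partial_z^\alpha f)_t,\qquad\|f_t\|_{L^2}=t^{-n/2r}\|f\|_{L^2}.
\end{gather*}
Moreover, $\|f_t\|_{L^1}=\|f\|_{L^1}$, and $f_t*u\to(\int f)u$ in $L^2$ as $t\searrow0$.
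In particular, a function $\kappa$ as in Theorem~\ref{T:group} satisfies
\begin{equation}\label{E:kappa}
\int\kappa\,dz=\id_V\qquad\text{and}\qquad(\partial_t+L)\kappa_t=0.
\end{equation}

The next lemma says that, up to a polynomial factor, a long convolution product is no larger in $\SO$ than the product of the $L^1$ norms.

\begin{lemma}\label{L:conv}
Let $\mathcal F\subseteq\SO$ be finite, let $K\subseteq\Omega$ be compact, and let $\rho>0$ be such that $\|f(x,-)\|_{L^1}\leq\rho$ for all $f\in\mathcal F$ and $x\in K$.
For every $\ell$ there is a constant $C$ such that
$$
\bigl\|f^1_{s_1}*\cdots*f^N_{s_N}\bigr\|_{K,\ell}\leq CN^C\rho^N
$$
for all $N\geq1$, all $f^j\in\mathcal F$, and all $s_j\in(0,1]$ with $s_1+\cdots+s_N\geq1$.
\end{lemma}

\begin{proof}
All constants will be independent of $N$.
By homogeneity, the product $y_1\cdots y_N$ in $G_x$ is a polynomial of degree at most $w_d$.
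Each of its monomials involves at most $w_d$ of the factors, and its coefficient can be read off after setting the other factors equal to zero.
Hence only finitely many functions of $x$ occur as coefficients, whatever $N$ is.
It follows that the product, and each of its derivatives, is bounded by $C(1+\sum_j|y_j|)^{w_d}$ for $x\in K$.

Choose $i$ with $s_i\geq1/N$ and put $\tilde y_j:=\delta_{s_j^{1/r}}y_j$, so that $|\tilde y_j|\leq|y_j|$.
The value of the convolution at $z$ is
\begin{equation}\label{E:long}
\int f^1(y_1)\cdots f^{i-1}(y_{i-1})\,f^i_{s_i}(\zeta)\,f^{i+1}(y_{i+1})\cdots f^N(y_N)\prod_{j\neq i}dy_j,
\end{equation}
where $\zeta$ is determined by $z=\tilde y_N\cdots\tilde y_{i+1}\,\zeta\,\tilde y_{i-1}\cdots\tilde y_1$.
With $\Lambda:=1+\sum_{j\neq i}|y_j|$, the first paragraph gives $|z|\leq C(\Lambda+|\zeta|)^{w_d}$ and $|\partial_{x,z}^\alpha\zeta|\leq C(\Lambda+|z|)^{w_d}$ for $|\alpha|\leq\ell$.
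By the chain rule there is an integer $e$, depending only on $\ell$ and $w_d$, such that
$$
(1+|z|)^\ell\,\bigl|\partial_{x,z}^\alpha\bigl(f^i_{s_i}(\zeta)\bigr)\bigr|\leq C\Lambda^e\,\|f^i_{s_i}\|_{K,e}\leq CN^C\Lambda^e,\qquad|\alpha|\leq\ell.
$$
Now differentiate \eqref{E:long} at most $\ell$ times, insert this bound, and multiply out $\Lambda^e$.
We obtain at most $N^{\ell+e}$ terms, each of them $CN^C$ times a product of $N-1$ integrals over $\R^d$.
At most $\ell+e$ of these integrals contain a derivative or a power of $|y_j|$, and they are bounded by a constant.
The others are at most $\rho$.
\end{proof}

\section{Heat kernels on graded groups}\label{S:group}

We prove Theorem~\ref{T:group} by induction on $d$.
For $d=0$ we have $L=0$ and $\kappa=\id_V$.
Let $d\geq1$, and write $z=(\bar z,z_d)$.

Since $w_d$ is the largest weight, the last coordinate axis is central in every $G_x$.
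Put $Z:=-\ii\partial_d$ and $\nu:=w_d/r$.
The Friedrichs extension inherits the left invariance and the homogeneity of $L$.
Hence $e^{-tL}$ commutes with all bounded functions $\phi(Z)$, and
\begin{equation}\label{E:scale}
\text{if $\phi(Z)e^{-sL}$ has kernel $f$, then $\phi(t^\nu Z)e^{-stL}$ has kernel $f_t$.}
\end{equation}
For $\phi\in C_c^\infty(\R)$, the operator $\phi(Z)$ is a convolution with a Schwartz function in the variable $z_d$.
It acts continuously on $\SO$, and $\phi(Z)(f*u)=(\phi(Z)f)*u$.

The coefficients of $L$ do not depend on $z_d$.
Dropping the terms which contain $\partial_d$, we obtain the induced family $\bar L$ on the quotients of the $G_x$ by the last axis.
It satisfies the Rockland condition, because irreducible representations of the quotient are irreducible representations of $G_x$.
It is non-negative, as one sees by testing $L$ on $u(\bar z)\,\varepsilon^{1/2}\beta(\varepsilon z_d)$ with $0\neq\beta\in C_c^\infty(\R)$ and letting $\varepsilon\searrow0$.
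By induction, $\bar L$ has a heat kernel $\bar\kappa$ as in Theorem~\ref{T:group}.

\begin{lemma}\label{L:low}
For every $\phi\in C_c^\infty(\R)$ the operator $\phi(Z)e^{-L}$ has a kernel in $\SO$.
The integral of this kernel is $\phi(0)\id_V$.
\end{lemma}

\begin{proof}
Put $p(z):=\bar\kappa(\bar z)\beta(z_d)$, where $\beta\in C_c^\infty(\R)$ has integral one.
By homogeneity, $(\partial_t+L)p_t=t^{-1}f_t$ with $f\in\SO$.
Integration over $z_d$ turns the left hand side into $(\partial_t+\bar L)\bar\kappa_t=0$.
Thus $\int f\,dz_d=0$, so $f=Zg$ with $g\in\SO$, and
$$
(\partial_t+L)p_t=t^{\nu-1}Zg_t.
$$
For a Schwartz function $u$ we integrate $\frac d{ds}e^{-(t-s)L}(p_s*u)$ over $(0,t)$.
Since $\int p=\id_V$, this gives
$$
\phi(Z)e^{-tL}u=\phi(Z)(p_t*u)-\int_0^tZ\phi(Z)e^{-(t-s)L}(g_s*u)\,s^{\nu-1}ds.
$$
The formula also applies to $Z\phi(Z)$ in place of $\phi(Z)$, so it can be iterated.
At $t=1$ we obtain the series of kernels
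\begin{equation}\label{E:volterra}
\sum_{k=0}^\infty(-Z)^k\phi(Z)\int_{\Delta_k}p_{s_0}*g_{s_1}*\cdots*g_{s_k}\,(s_1\cdots s_k)^{\nu-1}\,ds_1\cdots ds_k,
\end{equation}
where $\Delta_k$ is the simplex $s_0+\cdots+s_k=1$, $s_j>0$.
The measure on $\Delta_k$ has total mass $\Gamma(\nu)^k/\Gamma(1+k\nu)$.
The remainder after $k$ steps is the $k$-th term with $e^{-s_0L}$ in place of $p_{s_0}$.
Its operator norm is at most $C^{k+1}/\Gamma(1+k\nu)$, which tends to zero.

Each Schwartz seminorm of $\lambda^k\phi(\lambda)$ grows at most exponentially in $k$, so $\|Z^k\phi(Z)h\|_{K,\ell}\leq C^{k+1}\|h\|_{K,\ell}$ for $h\in\SO$.
By Lemma~\ref{L:conv}, each seminorm of the $k$-th term in \eqref{E:volterra} is therefore at most $C^{k+1}/\Gamma(1+k\nu)$, with a new constant $C$.
Hence the series converges in $\SO$, and its sum is the kernel of $\phi(Z)e^{-L}$.
The terms with $k\geq1$ have integral zero, and the first term $\phi(Z)p$ has integral $\phi(0)\id_V$.
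\end{proof}

Choose $\phi_0\in C_c^\infty(\R)$ equal to one near zero, and put $\phi_1(\lambda):=\phi_0(\lambda)-\phi_0(2^{w_d}\lambda)$.
Choose $\phi\in C_c^\infty(\R)$ with $0\leq\phi\leq1$, $\phi(0)=0$, and $\phi=1$ on $\supp(\phi_1)$.
According to Lemma~\ref{L:low}, the operator
$$
B:=\phi(Z)e^{-L}
$$
has a kernel $b\in\SO$ with $\int b=0$.

The Rockland condition enters through the next lemma, for which we quote two standard facts.
First, if $B\geq0$ is an element of a non-zero $C^*$-algebra, then there are an irreducible representation $\Pi$ and a unit vector $v$ with $\langle v,\Pi(B)v\rangle=\|B\|$, see \cite[Theorems~5.1.6 and 5.1.11]{M90}.
Second, every irreducible $*$-representation of the group algebra $L^1(G)$ is the integrated form of an irreducible unitary representation $\pi$ of $G$, see \cite[Section~13.3]{D77}.
After tensoring with the matrix algebra $\eend(V)$, and with our convention for convolution, this means that the irreducible $*$-representations of $L^1(G,\eend(V))$ are of the form
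\begin{equation}\label{E:Pi}
\Pi(f)=\int\pi(y^{-1})\otimes f(y)\,dy.
\end{equation}

\begin{lemma}\label{L:gap}
For every $x\in\Omega$, the operator norm of $B$ on $L^2$ is less than one.
\end{lemma}

\begin{proof}
The operators $B$ and $LB$ have the kernels $b$ and $Lb$.
So they belong to the $C^*$-algebra generated by the convolution operators with integrable kernels.
Since $(1+\lambda)e^{-\lambda}\leq1$ for $\lambda\geq0$, the spectral theorem gives
\begin{equation}\label{E:ineq}
B\geq0,\qquad LB\geq0,\qquad B+LB\leq1.
\end{equation}
Suppose $\|B\|=1$.
Then there are $\Pi$ as in \eqref{E:Pi} and a unit vector $v$ such that $\langle v,\Pi(b)v\rangle=1$.
From \eqref{E:ineq} we get $\Pi(b)v=v$ and $\Pi(Lb)v=0$.
As $\pi(y)\Pi(b)=\Pi\bigl(b(\,\cdot\,y)\bigr)$ and $b$ is a Schwartz function, $v=\Pi(b)v$ is a smooth vector, and $\pi(L)v=\Pi(Lb)v=0$.
By the Rockland condition, $\pi$ must be trivial.
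But then $v=\Pi(b)v=(\int b)v=0$, a contradiction.
\end{proof}

Let $b^{*N}$ denote the $N$-th convolution power of $b$.

\begin{lemma}\label{L:decay}
Every $x_0\in\Omega$ has a compact neighborhood $K$ with the following property.
There is a power $N_0$ of $2^r$ such that, for each $\ell$ and a suitable constant $C$, we have $\|b^{*N}\|_{K,\ell}\leq CN^C2^{-N/N_0}$ for all positive multiples $N$ of $N_0$.
\end{lemma}

\begin{proof}
We first work at $x_0$ and fix $\theta$ with $\|B\|<\theta<1$.
Then $\|b^{*N}\|_{L^2}=\|B^{N-1}b\|_{L^2}\leq C\theta^N$.
By Lemma~\ref{L:conv} we also have $|b^{*N}(z)|\leq C_\ell N^{C_\ell}\rho^N(1+|z|)^{-\ell}$ for every $\ell$, where $\rho$ does not depend on $\ell$.
We use the first bound and the Cauchy--Schwarz inequality on the ball $|z|\leq\theta^{-N/d}$, and the second bound outside of it.
For $\ell>d$ this yields
$$
\|b^{*N}\|_{L^1}\leq C\theta^{N/2}+C_\ell N^{C_\ell}\bigl(\rho\,\theta^{(\ell-d)/d}\bigr)^N.
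$$
Taking $\ell$ large, we see that $\|b^{*N}\|_{L^1}\to0$.
Hence $\|b^{*N_0}\|_{L^1}<1/2$ for some power $N_0$ of $2^r$.
By continuity this remains true on a compact neighborhood $K$ of $x_0$.
Now apply Lemma~\ref{L:conv} with $\mathcal F=\{b^{*N_0}\}$, $\rho=1/2$, and all $s_j=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:group}]
In the strong operator topology,
\begin{equation}\label{E:dyadic}
e^{-L}=\phi_0(Z)e^{-L}+\sum_{j=1}^\infty\phi_1(2^{-jw_d}Z)e^{-L}.
\end{equation}
The first summand has a kernel in $\SO$ by Lemma~\ref{L:low}.
Put $N=2^{jr}$.
Since $\phi_1(Z)e^{-NL}=\phi_1(Z)B^N$, it follows from \eqref{E:scale} that the $j$-th term of the series has the kernel $\bigl(\phi_1(Z)b^{*N}\bigr)_{1/N}$.
The dilation increases each seminorm by at most a power of $N$, and $N$ is a multiple of $N_0$ for large $j$.
By Lemma~\ref{L:decay}, the kernels in \eqref{E:dyadic} are thus summable in $\SO$.
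Their sum $\kappa$ is the kernel of $e^{-L}$, and $\kappa_t$ is the kernel of $e^{-tL}$ by \eqref{E:scale}.
\end{proof}

\section{Heat kernel asymptotics}\label{S:heat}

We now turn to the proof of Theorem~\ref{T:heat}.
Near a given point of $M$ we choose a frame $X_1,\dots,X_d$ as in Section~\ref{S:results}, normalized to have volume one, and a unitary trivialization of $E$ with fiber $V$.
There are a coordinate neighborhood $\Omega$ of this point and a ball $U\subseteq\R^d$ around the origin such that, for all $x\in\Omega$,
$$
\varphi_x(z):=\exp\Bigl(\sum_iz_iX_i\Bigr)(x)
$$
is a diffeomorphism from $U$ onto an open subset of the domain of the frames.
Let $J(x,z)dz$ be the pull back of the volume density under $\varphi_x$, so that $J(x,0)=1$.
We define an isometric embedding $I_x\colon L^2(U,V)\to L^2(E)$ by $(I_xu)(\varphi_x(z)):=J(x,z)^{-1/2}u(z)$ and extension by zero.
On $C_c^\infty(U,V)$ we write
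$$
A_x:=I_x^{-1}AI_x=\sum_\alpha\tilde a_\alpha(x,z)\,\partial_z^\alpha.
$$
The frame identifies the osculating groups with a family $G_x$ as in Definition~\ref{D:family}, and we put $L:=\sigma_x^r(A)$.
The following lemma is well known, cf.~\cite{M76,RS76}.

\begin{lemma}\label{L:coord}
The rescaled operators $A_x^\varepsilon:=\sum_\alpha\varepsilon^{r-[\alpha]}\tilde a_\alpha(x,\delta_\varepsilon z)\,\partial_z^\alpha$ extend smoothly to $\varepsilon=0$, and $A_x^0=L$.
\end{lemma}

\begin{proof}
Let $X_i^\varepsilon$ be the pull back of $\varepsilon^{w_i}X_i$ under $\varphi_x\circ\delta_\varepsilon$.
Up to conjugation by $J(x,\delta_\varepsilon z)^{1/2}$, the operator $A_x^\varepsilon$ equals $\sum_{[\alpha]\leq r}\varepsilon^{r-[\alpha]}a_\alpha(\varphi_x(\delta_\varepsilon z))(X^\varepsilon)^\alpha$.
So it suffices to show that $X_i^\varepsilon$ extends smoothly to $\varepsilon=0$, with $X_i^0=Y_i$.

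The frame $X_i^\varepsilon$ has the structure functions $\varepsilon^{w_i+w_j-w_k}c_{ij}^k(\varphi_x(\delta_\varepsilon z))$.
They define bilinear maps $c_z^\varepsilon\colon\R^d\times\R^d\to\R^d$ which are smooth across $\varepsilon=0$, and $c_z^0$ is the Lie bracket of $G_x$.
The dual $\R^d$-valued one-form $\omega^\varepsilon$ satisfies $d\omega^\varepsilon(\xi,\xi')=-c^\varepsilon(\omega^\varepsilon\xi,\omega^\varepsilon\xi')$.
By the definition of $\varphi_x$ it also satisfies $\omega^\varepsilon_{sz}(z)=z$.
Pulling back along $(s,\tau)\mapsto s(z+\tau v)$, we find that $\eta(s):=s\,\omega^\varepsilon_{sz}(v)$ solves
$$
\eta'(s)=v-c^\varepsilon_{sz}\bigl(z,\eta(s)\bigr),\qquad\eta(0)=0.
$$
Solutions of this linear equation depend smoothly on $(x,z,\varepsilon)$, so $\omega^\varepsilon$ extends smoothly to $\varepsilon=0$.
The same computation applies to the Maurer--Cartan form of $G_x$ and leads to the equation with $\varepsilon=0$.
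Hence $\omega^0$ is the coframe dual to the $Y_i$.
\end{proof}

Each $A_x^\varepsilon$ with $\varepsilon>0$ is non-negative on test functions, and so is the limit $L$.
Thus $L$ is a non-negative Rockland family, and Theorem~\ref{T:group} provides its heat kernel $\kappa\in\SO$.

We call $f\in\SO$ \emph{even} or \emph{odd} if $f\circ\delta_{-1}=f$ or $f\circ\delta_{-1}=-f$, respectively.
Since $r$ is even, the automorphism $\delta_{-1}$ preserves $L$, and therefore $\kappa$ is even.

\begin{lemma}\label{L:transport}
For every $f\in\SO$ and $j\geq1$ there is $h\in\SO$ such that
$$
(\partial_t+L)\bigl(t^{j/r}h_t\bigr)=t^{j/r-1}f_t.
$$
If $f$ is even or odd, then so is $h$.
\end{lemma}

\begin{proof}
Put $h:=\int_0^1\kappa_{1-s}*f_s\,s^{j/r-1}ds$.
This lies in $\SO$ by Lemma~\ref{L:conv}, and it has the parity of $f$.
A change of variables gives $t^{j/r}h_t=\int_0^te^{-(t-s)L}f_s\,s^{j/r-1}ds$, which is Duhamel's formula for the asserted equation.
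\end{proof}

Let $L_i$ be the coefficient of $\varepsilon^i$ in the Taylor series of $A_x^\varepsilon$.
It collects those terms $z^\beta\partial_z^\alpha$ in the Taylor series of $A_x$ at $z=0$ for which $[\alpha]-[\beta]=r-i$.
By Lemma~\ref{L:coord} there are no terms with $i<0$, and $L_0=L$.
The operator $L_i$ acts on $\SO$, multiplies the parity by $(-1)^i$, and satisfies $L_if_t=t^{i/r-1}(L_if)_t$.
Starting with $\kappa^{(0)}:=\kappa$, Lemma~\ref{L:transport} thus produces $\kappa^{(j)}\in\SO$ of parity $(-1)^j$ such that
\begin{equation}\label{E:transport}
(\partial_t+L)\bigl(t^{j/r}\kappa^{(j)}_t\bigr)+\sum_{i=1}^jL_i\bigl(t^{(j-i)/r}\kappa^{(j-i)}_t\bigr)=0,\qquad j\geq0.
\end{equation}

Fix $\chi\in C_c^\infty(U)$ equal to one near the origin, and an integer $N>n/2$.
We put
$$
F:=\chi\sum_{j=0}^{N-1}t^{j/r}\kappa^{(j)}_t,\qquad P(t,x):=I_xF,\qquad R(t,x):=(\partial_t+A)P(t,x).
$$
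Here $P(t,x)$ and $R(t,x)$ are regarded as linear maps $V\to L^2(E)$.
They take values in $\Gamma^\infty(E)$ and depend smoothly on $t>0$ and $x\in\Omega$.
All estimates below hold as $t\searrow0$, locally uniformly in $x$.

\begin{lemma}\label{L:remainder}
For every multi-index $\gamma$ we have
$$
\|\partial_x^\gamma R(t,x)\|=O\bigl(t^{(N-n/2-m|\gamma|)/r-1}\bigr).
$$
\end{lemma}

\begin{proof}
Let $\mathcal E_j$ be the space of finite sums of terms $c(x,z)\,t^{i/r}f_t$, where $i\geq j$ is an integer, $f\in\SO$, and $c$ is smooth and vanishes for $z$ outside a compact subset of $U$.
Elements of $\mathcal E_j$ have $L^2$ norm $O(t^{(j-n/2)/r})$.
If $c$ vanishes to order $l$ along $z=0$, then Taylor's formula and $z^\beta f_t=t^{[\beta]/r}(z^\beta f)_t$ show that $c\,t^{i/r}f_t\in\mathcal E_{i+l}$.

Modulo $\mathcal E_{N-r}$ we may therefore commute $\chi$ with $A_x$, and replace $A_x$ by $\sum_{i<l}L_i$ for some large $l\geq N$.
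This gives
$$
(\partial_t+A_x)F\equiv\chi\sum_{j<N}\Bigl(\partial_t+\sum_{i<l}L_i\Bigr)\bigl(t^{j/r}\kappa^{(j)}_t\bigr)\mod\mathcal E_{N-r}.
$$
Counting $\partial_t$ as part of $L_0$, the term with indices $i,j$ lies in $\mathcal E_{i+j-r}$.
The terms with $i+j<N$ cancel by \eqref{E:transport}.
Hence $R\in I_x\mathcal E_{N-r}$, which settles the case $\gamma=0$.

A first order derivative in $x$ takes $I_xu$ to $I_xDu$, where $D$ is a first order differential operator in $(x,z)$ with smooth coefficients.
Since $D$ maps $\mathcal E_j$ into $\mathcal E_{j-m}$, we have $\partial_x^\gamma R\in I_x\mathcal E_{N-r-m|\gamma|}$.
\end{proof}

As $\|e^{-tA}\|\leq1$ and $N>n/2$, we can now define
\begin{equation}\label{E:H}
H(t,x):=P(t,x)-\int_0^te^{-(t-s)A}R(s,x)\,ds=P(t,x)+O\bigl(t^{(N-n/2)/r}\bigr).
\end{equation}

\begin{lemma}\label{L:eval}
For $\psi\in L^2(E)$ and $t>0$ we have $(e^{-tA}\psi)(x)=H(t,x)^*\psi$ for almost all $x\in\Omega$.
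\end{lemma}

\begin{proof}
The derivative of $P(s,x)^*e^{-(t-s)A}\psi$ with respect to $s\in(0,t)$ equals $R(s,x)^*e^{-(t-s)A}\psi$.
Integrating, we obtain for every $x\in\Omega$
\begin{equation}\label{E:limit}
H(t,x)^*\psi=\lim_{s\searrow0}P(s,x)^*e^{-(t-s)A}\psi.
\end{equation}
On the other hand, $P(s,-)^*$ is an approximate identity.
Indeed, with $\varepsilon=s^{1/r}$,
$$
P(s,x)^*\psi=\sum_{j<N}\varepsilon^j\int\kappa^{(j)}(x,z)^*\,(\chi J^{1/2})(x,\delta_\varepsilon z)\,\psi\bigl(\varphi_x(\delta_\varepsilon z)\bigr)\,dz.
$$
The map $x\mapsto\varphi_x(z)$ is the time one flow of $\sum_iz_iX_i$.
For compact $K\subseteq\Omega$, the pull backs $L^2(E)\to L^2(K,V)$ along these maps are thus uniformly bounded for $z\in\supp(\chi)$, and they converge strongly to the restriction as $z\to0$.
By Minkowski's inequality, dominated convergence and \eqref{E:kappa}, the operators $P(s,-)^*\colon L^2(E)\to L^2(K,V)$ have the same two properties as $s\searrow0$.
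Hence the right hand side of \eqref{E:limit} converges to $e^{-tA}\psi$ in $L^2(K,V)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:heat}]
By Lemma~\ref{L:remainder}, the map $x\mapsto H(t,x)$ is of class $C^l$ if $N>n/2+ml$.
Lemma~\ref{L:eval} shows that it does not depend on $N$, so it is smooth.
The same lemma shows that the locally defined maps fit together to linear maps $H(t,x)\colon E_x\to L^2(E)$ for all $x\in M$, and that $H(t,x)=e^{-(t-s)A}H(s,x)$ for $t>s$.
Since $e^{-tA}$ is smooth in $t>0$ with respect to the operator norm, $H$ is smooth in $(t,x)$.

In particular, $e^{-tA}$ maps $L^2(E)$ into $\Gamma^\infty(E)$.
For $\psi$ in the domain of the Friedrichs extension, $e^{-tA}\psi\to\psi$ in the graph norm as $t\searrow0$.
Thus $\Gamma^\infty(E)$ is a core, that is, $A$ is essentially selfadjoint.

Taking adjoints in Lemma~\ref{L:eval} gives $e^{-tA}\psi=\int_MH(t,y)\psi(y)\,dy$.
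From $e^{-2tA}=e^{-tA}e^{-tA}$ we conclude
\begin{equation}\label{E:square}
k_{2t}(x,y)=H(t,x)^*H(t,y)\,dy,
\end{equation}
and this is smooth on $(0,\infty)\times M\times M$.

For the expansion we return to $\Omega$.
We have $\|P(t,x)\|=O(t^{-n/2r})$, the map $I_x$ is isometric, and removing $\chi$ changes $F$ only by $O(t^\infty)$ in $L^2$.
Hence \eqref{E:H} yields
\begin{align*}
H(t,x)^*H(t,x)&=\int F^*F\,dz+O\bigl(t^{(N-n)/r}\bigr)\\
&=\sum_{i,j<N}t^{(i+j-n)/r}\int(\kappa^{(i)})^*\kappa^{(j)}\,dz+O\bigl(t^{(N-n)/r}\bigr).
\end{align*}
In view of \eqref{E:square}, this is \eqref{E:exp} with the smooth coefficients
\begin{equation}\label{E:qj}
q_j(x)=2^{(n-j)/r}\left(\sum_{i=0}^j\int_{\R^d}\kappa^{(i)}(x,z)^*\,\kappa^{(j-i)}(x,z)\,dz\right)dx.
\end{equation}
The case $N\leq n/2$ follows from the case of large $N$.
Coefficients of an asymptotic expansion are unique, so the $q_j$ are globally defined.
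The estimate is uniform because $M$ is compact.

For odd $j$ the integrands in \eqref{E:qj} are odd, whence $q_j=0$.
Finally, for $0\neq v\in V$ the function $\kappa v$ has integral $v$ by \eqref{E:kappa}, so $\int|\kappa v|^2dz>0$.
This means that $q_0(x)$ is positive definite.
\end{proof}

\begin{remark}
Formula \eqref{E:qj} and the recursion \eqref{E:transport} express $q_j(x)$ in terms of the heat kernel of $\sigma_x^r(A)$ and finitely many Taylor coefficients of $A_x$.
In particular, $q_j$ is a local quantity.
Since $\int\kappa^*\kappa\,dz=(\kappa*\kappa)(0)=2^{-n/r}\kappa(0)$, we also recover the formula $q_0(x)=\kappa(x,0)\,dx$ from \cite{DH20}.
\end{remark}

\end{document}
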